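\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\HomG}{\mathfrak{Hom}(\mathcal{G}_1,\mathcal{G}_2)}
\newcommand{\HomFP}{\mathfrak{Hom}_{FP}(\mathcal{G}_1,\mathcal{G}_2)}

\begin{document}

\title{Morphisms between Bundle Gerbes\\ without Descent Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Waldorf proved that the category of morphisms between two bundle gerbes stays the same, up to equivalence, if one admits refinements of the fibre product of their surjective submersions. This note gives a shorter proof, which constructs no descent datum along the refinement. Locally on the base, the structure isomorphism of a 1-morphism already identifies it with one on the fibre product, and these local models glue. The only facts used without proof are the existence of local sections of a submersion and the clutching of vector bundles over an open cover.
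\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $\mathcal{G}_1$ and $\mathcal{G}_2$ be bundle gerbes over $M$, with surjective submersions $Y_1\to M$ and $Y_2\to M$. A stable isomorphism between them \cite{MS00,Ste00} is given by a line bundle over $P:=Y_1\times_M Y_2$. In Waldorf's 2-category of bundle gerbes \cite{Wal07}, a 1-morphism is given by a vector bundle $A$ over the total space of an arbitrary surjective submersion $\zeta:Z\to P$, together with an isomorphism $\alpha$ over $Z\times_M Z$. The freedom to choose $Z$ makes 1-morphisms easy to compose. The main theorem of that paper \cite[Theorem~1]{Wal07} says that this freedom produces nothing new: the morphisms defined over $P$ itself form an equivalent subcategory.

The proof in \cite{Wal07} has three stages. The line bundle of each gerbe is trivialized along the diagonal, and two unit laws are derived for the trivialization. From these trivializations and $\alpha$ one builds an isomorphism $\mathrm{d}_{\mathcal A}$ over $Z\times_P Z$, and shows that it is a cocycle and is compatible with $\alpha$. Then the stack property of vector bundles for surjective submersions is applied to $A$, to $\alpha$, and to 2-morphisms. Later work has placed the theorem in a wider setting. Bunk shows that 2-morphisms have canonical representatives and that morphisms of bundle gerbes satisfy descent \cite[Proposition~A.16, Theorem~A.19]{Bun17}. Nikolaus and Schweigert prove Morita invariance for arbitrary 2-stacks \cite{NS11}, and derive from it a general construction that includes the 2-category of bundle gerbes.

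The proof given here needs neither the trivializations on the diagonal, nor $\mathrm{d}_{\mathcal A}$, nor the stack property for surjective submersions. We read $\alpha$ as an action of the line bundle $K=L_1\otimes L_2^{*}$, and make two observations.
\begin{enumerate}
\item[1)] An equivariant map between pulled back bundles is itself a pullback, because the equivariance condition can be solved for the map (Lemma~\ref{lem:maps}).
\item[2)] If $s$ is a local section of $Z\to M$, the action is an isomorphism from $K_{z,s(m)}\otimes A_{s(m)}$ to $A_z$, where $m\in M$ is the point under $z$. Its source depends only on $\zeta(z)$. So $A$ and its action come from $P$, locally on $M$ (Lemma~\ref{lem:local}).
\end{enumerate}
By 1), the local models of 2) glue. It matters that we cover $M$ rather than $P$: the action only relates points over the same point of $M$, so it is glued along with the bundle and needs no separate descent argument.

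The ingredients have known origins. Modules over a bundle gerbe were introduced in \cite{BCMMS02}, where modules over a trivialized gerbe are identified, by descent, with vector bundles on the base. The idea of comparing two gerbes through $L_1\otimes L_2^{*}$ is in \cite{MS00}. The line bundle $K_{z,s(m)}$ is Murray's local trivialization, which he also combines with clutching \cite[Section~5]{Mur96}. The last step is an instance of the standard principle that a fully faithful, locally essentially surjective morphism out of a stack is essentially surjective (see the chapter on stacks in \cite{Stacks}); we carry it out by hand. What this note adds is the short route to Waldorf's theorem that these ideas give when combined. No result of the papers just cited is assumed in the proof.

Section~\ref{sec:mor} recalls the definitions, rewrites them in terms of the action, and treats 2-morphisms. Section~\ref{sec:glue} states the theorem and completes its proof.

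\paragraph{Conventions.}
As in \cite{Wal07}, vector bundles are complex, of finite rank, and carry a hermitian metric and a compatible connection. Their morphisms preserve metrics and connections; they need not be invertible. For a manifold $X$ over $M$ and an open set $U\subset M$, we write $X_U$ for the part of $X$ over $U$. Pullbacks along evident projections are suppressed. We use two elementary facts.
\begin{itemize}
\item[(V1)] Let $f:W\to X$ be a surjective submersion and $A,B$ vector bundles over $X$. A family of linear maps $\gamma_x:A_x\to B_x$ is a morphism if $f^{*}\gamma$ is one. Indeed, locally $\gamma=t^{*}f^{*}\gamma$ for a local section $t$ of $f$.
\item[(V2)] Vector bundles $F_i$ on the members of an open cover, with isomorphisms $\varphi_{ij}:F_j\to F_i$ on the overlaps such that $\varphi_{ij}\varphi_{jk}=\varphi_{ik}$, glue to a vector bundle. This is the clutching construction; metrics and connections patch because the $\varphi_{ij}$ preserve them.
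\end{itemize}

\section{The Category of Morphisms}
\label{sec:mor}

\subsection{Objects and Morphisms}

A \emph{bundle gerbe} over $M$ consists of a surjective submersion $\pi:Y\to M$, a line bundle $L$ over $Y\times_M Y$, a 2-form $C$ on $Y$ with $\mathrm{curv}(L)=\pr_2^{*}C-\pr_1^{*}C$, and an associative isomorphism $\mu:\pr_{12}^{*}L\otimes\pr_{23}^{*}L\to\pr_{13}^{*}L$ over $Y\times_M Y\times_M Y$. We fix two bundle gerbes $\mathcal{G}_i=(Y_i,L_i,C_i,\mu_i)$, $i=1,2$, and put $P:=Y_1\times_M Y_2$. The next two definitions are those of \cite[Section~1.1]{Wal07}.

\begin{definition}
A 1-morphism $\mathcal{A}:\mathcal{G}_1\to\mathcal{G}_2$ is given by
\begin{enumerate}
\item a surjective submersion $\zeta:Z\to P$,
\item a vector bundle $A$ over $Z$, of some rank $n$, and
\item an isomorphism $\alpha:L_1\otimes\pr_2^{*}A\to\pr_1^{*}A\otimes L_2$ over $Z\times_M Z$,
\end{enumerate}
subject to the following conditions, on $Z$ and on $Z\times_M Z\times_M Z$ respectively:
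\begin{align}
&\tfrac1n\,\mathrm{tr}(\mathrm{curv}(A))=C_2-C_1, \tag{1M1}\\
&(\id\otimes\mu_2)\circ(\pr_{12}^{*}\alpha\otimes\id)\circ(\id\otimes\pr_{23}^{*}\alpha)=\pr_{13}^{*}\alpha\circ(\mu_1\otimes\id). \tag{1M2}
\end{align}
\end{definition}

\begin{definition}
Let $\mathcal{A}=(Z,\zeta,A,\alpha)$ and $\mathcal{A}'=(Z',\zeta',A',\alpha')$ be 1-morphisms. A 2-morphism $\mathcal{A}\Rightarrow\mathcal{A}'$ is represented by a triple $(W,\omega,\beta)$, where $\omega:W\to Z\times_P Z'$ is a surjective submersion and $\beta:A\to A'$ is a morphism over $W$ with
\begin{equation}
\alpha'\circ(\id\otimes\pr_2^{*}\beta)=(\pr_1^{*}\beta\otimes\id)\circ\alpha \tag{2M}
\end{equation}
over $W\times_M W$. Two triples $(W_1,\omega_1,\beta_1)$ and $(W_2,\omega_2,\beta_2)$ represent the same 2-morphism if there are surjective submersions $V\to W_1$ and $V\to W_2$, inducing the same map to $Z\times_P Z'$, along which $\beta_1$ and $\beta_2$ have equal pullbacks.
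\end{definition}

If $(W,\omega,\beta)$ and $(W',\omega',\beta')$ represent 2-morphisms $\mathcal{A}\Rightarrow\mathcal{A}'$ and $\mathcal{A}'\Rightarrow\mathcal{A}''$, their composite is represented by $\beta'\circ\beta$ over $W\times_{Z'}W'$. This composition is denoted by $\bullet$, and the resulting category by $\HomG$. We will not need a formula for its identities.

\subsection{Morphisms as Modules}

This subsection is only a change of notation. Let $K:=L_1\otimes L_2^{*}$, a line bundle over $P\times_M P$. Its elements can be written as quotients $l_1/l_2$ with $l_i\in L_i$ and $l_2\neq0$. The rule
\[
(l_1/l_2)\,(l_1'/l_2'):=\mu_1(l_1\otimes l_1')\,/\,\mu_2(l_2\otimes l_2')
\]
defines an isomorphism $\pr_{12}^{*}K\otimes\pr_{23}^{*}K\to\pr_{13}^{*}K$. This product is associative, since $\mu_1$ and $\mu_2$ are. If $x$ and $x'$ are points of manifolds over $P$ and lie over the same point of $M$, then $K_{x,x'}$ denotes the fibre of $K$ at their images in $P$.

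\begin{definition}
Let $X\to P$ be a submersion. A module on $X$ is a vector bundle $A$ over $X$ with an isomorphism of vector bundles over $X\times_M X$, written
\[
K_{x,x'}\otimes A_{x'}\lto A_x:\quad k\otimes a\longmapsto ka,
\]
such that for all $k\in K_{x,x'}$, $k'\in K_{x',x''}$ and $a\in A_{x''}$
\begin{equation}\label{eq:mod}
k(k'a)=(kk')a.
\end{equation}
A module map is a morphism $\beta:A\to B$ of vector bundles such that for all $k\in K_{x,x'}$ and $a\in A_{x'}$
\begin{equation}\label{eq:map}
k\,\beta_{x'}(a)=\beta_x(ka).
\end{equation}
\end{definition}

Modules and module maps pull back along smooth maps over $P$. Tensoring with $L_2^{*}$ turns isomorphisms $\alpha$ bijectively into isomorphisms $k\otimes a\mapsto ka$, according to
\[
\alpha(l_1\otimes a)=ka\otimes l_2,\qquad k=l_1/l_2.
\]
With $k'=l_1'/l_2'$, the two sides of (1M2) send $l_1\otimes l_1'\otimes a$ to $k(k'a)\otimes\mu_2(l_2\otimes l_2')$ and to $(kk')a\otimes\mu_2(l_2\otimes l_2')$. So (1M2) is \eqref{eq:mod}. The two sides of (2M) at $(w,w')$ send $l_1\otimes a$ to $k\beta_{w'}(a)\otimes l_2$ and to $\beta_w(ka)\otimes l_2$. So (2M) is \eqref{eq:map}.

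Thus a 1-morphism is a module on $Z$ satisfying (1M1), and a representative of a 2-morphism is a module map on $W$.

\subsection{2-Morphisms}

\begin{lemma}\label{lem:maps}
Let $A$ and $B$ be modules on $X$, and let $f:W\to X$ be a surjective submersion. Every module map $\beta:f^{*}A\to f^{*}B$ equals $f^{*}\gamma$ for a unique module map $\gamma:A\to B$.
\end{lemma}

\begin{proof}
Let $f(w)=f(w')=x$ and $0\neq k\in K_{x,x}$. Equation \eqref{eq:map} at $(w,w')$ and at $(w',w')$ gives
\[
\beta_w(ka)=k\,\beta_{w'}(a)=\beta_{w'}(ka)\qquad\text{for all }a\in A_x.
\]
Every element of $A_x$ has the form $ka$, so $\beta_w=\beta_{w'}$. Hence $\beta=f^{*}\gamma$ for a unique family of linear maps $\gamma_x$. It is a morphism by (V1), and it inherits \eqref{eq:map} from $\beta$ since $f$ is onto.
\end{proof}

The lemma removes the equivalence classes from the definition of a 2-morphism. Part a) below is \cite[Proposition~A.16]{Bun17}.

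\begin{proposition}\label{prop:two}
\leavevmode
\begin{itemize}
\item[a)] Every 2-morphism $\mathcal{A}\Rightarrow\mathcal{A}'$ has a unique representative of the form $(Z\times_P Z',\id,\gamma)$. We identify it with the module map $\gamma$, and write $\gamma_{z',z}:A_z\to A'_{z'}$ for its components.
\item[b)] Whenever $z$, $z'$, $z''$ lie over one point of $P$, we have $(\gamma'\bullet\gamma)_{z'',z}=\gamma'_{z'',z'}\circ\gamma_{z',z}$.
\item[c)] If all $\gamma_{z',z}$ are bijective, then $\gamma$ is a 2-isomorphism.
\end{itemize}
\end{proposition}

\begin{proof}
For any representative $(W,\omega,\beta)$, Lemma~\ref{lem:maps} gives $\beta=\omega^{*}\gamma$. Taking $V=W$ shows that $\gamma$ represents the same 2-morphism. Two module maps on $Z\times_P Z'$ that agree after pullback along a surjection are equal. This proves a), and b) is then the definition of $\bullet$.

For c), put $\delta_{z,z'}:=\gamma_{z',z}^{-1}$. This is a module map, and $e:=\delta\bullet\gamma$ has $e_{z,z}=\id$ for all $z$. Using $z$ as the middle point in b), we get $e\bullet\epsilon=\epsilon$ and $\epsilon\bullet e=\epsilon$ whenever these composites are defined. So $e$ is the identity of $\mathcal{A}$. By symmetry, $\gamma\bullet\delta$ is the identity of $\mathcal{A}'$.
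\end{proof}

\section{Gluing over the Base}
\label{sec:glue}

Let $\HomFP$ be the subcategory of $\HomG$ whose objects are the 1-morphisms with $\zeta=\id_P$, and whose morphisms are the 2-morphisms that have a representative with $W=P$ and $\omega=\id_P$.

\begin{theorem}[{\cite[Theorem~1]{Wal07}}]\label{th:main}
The inclusion
\[
D:\HomFP\lto\HomG
\]
is an equivalence of categories.
\end{theorem}

We first show that a section over the base brings a module down to $P$.

\begin{lemma}\label{lem:local}
Let $\zeta:Z\to P$ be a surjective submersion and $A$ a module on $Z$. If $Z\to M$ has a section $s$ over an open set $U$, then there are a module $F$ on $P_U$ and a module isomorphism $\theta:\zeta^{*}F\to A$ on $Z_U$.
\end{lemma}

\begin{proof}
For $p,p'\in P$ and $z\in Z$ over $m\in U$, and for $h\in K_{p',p}$, define
\[
F_p:=K_{p,s(m)}\otimes A_{s(m)},\qquad h(k\otimes a):=hk\otimes a,\qquad \theta_z(k\otimes a):=ka,
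\]
where $\theta_z$ is defined on $F_{\zeta(z)}=K_{z,s(m)}\otimes A_{s(m)}$. As a tensor product of pullbacks of $K$ and $A$, $F$ is a vector bundle. The action on $F$ is a pullback of the product of $K$, tensored with an identity, and $\theta$ is the pullback of the action on $A$ along $z\mapsto(z,s(m))$. So both are isomorphisms of vector bundles. Condition \eqref{eq:mod} for $F$ is the associativity of $K$. Condition \eqref{eq:map} for $\theta$ reads $h(ka)=(hk)a$, which is \eqref{eq:mod} for $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The inclusion $D$ is faithful, and it is full by Proposition~\ref{prop:two}~a) with $Z=Z'=P$. It remains to show that a given 1-morphism $\mathcal{A}=(Z,\zeta,A,\alpha)$ is isomorphic to an object of $\HomFP$.

Cover $M$ by open sets $U_i$ over which the surjective submersion $Z\to M$ has sections. Lemma~\ref{lem:local} gives modules $F_i$ on $P_{U_i}$ and module isomorphisms $\theta_i:\zeta^{*}F_i\to A$ on $Z_{U_i}$. By Lemma~\ref{lem:maps} there are module isomorphisms $\varphi_{ij}:F_j\to F_i$ on $P_{U_i\cap U_j}$ with
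\begin{equation}\label{eq:trans}
\zeta^{*}\varphi_{ij}=\theta_i^{-1}\circ\theta_j .
\end{equation}
Since $\zeta$ is onto, \eqref{eq:trans} implies $\varphi_{ij}\varphi_{jk}=\varphi_{ik}$. By (V2) the $F_i$ glue to a vector bundle $S$ over $P$. The actions on the $F_i$ agree on overlaps, because the $\varphi_{ij}$ are module maps. Any pair or triple of points of $P$ over one point of $M$ lies in a single $P_{U_i}$, so these actions make $S$ a module on $P$. By \eqref{eq:trans} again, the $\theta_i$ glue to a module isomorphism
\[
\theta:\zeta^{*}S\lto A .
\]

In particular $\zeta^{*}S$ and $A$ have the same rank and the same trace of curvature. Pullback of forms along the surjective submersion $\zeta$ is injective, so (1M1) for $A$ implies (1M1) for $S$. Hence $S$ defines an object $\mathcal{S}$ of $\HomFP$. Finally, $\theta$ is a fibrewise bijective module map on $Z=P\times_P Z$, and so it is a 2-isomorphism $\mathcal{S}\Rightarrow\mathcal{A}$ by Proposition~\ref{prop:two}~c).
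\end{proof}

A stable isomorphism is an object of $\HomFP$ whose vector bundle has rank one. Since $S$ and $A$ have the same rank, we recover the comparison for which the theorem is used in \cite{Wal07}.

\begin{corollary}
Every 1-morphism of rank one is 2-isomorphic to a stable isomorphism.
\end{corollary}

The descent datum on which the original proof is built can be read off at the end. By Proposition~\ref{prop:two}~b), the identity $\theta\bullet\theta^{-1}$ of $\mathcal{A}$ has the components
\[
\theta_{z'}\circ\theta_z^{-1}:A_z\lto A_{z'},\qquad (z,z')\in Z\times_P Z.
\]
In \cite{Wal07} this identity is represented by $\mathrm{d}_{\mathcal A}$, so the two agree by Proposition~\ref{prop:two}~a). In this form the cocycle condition is evident, and the compatibility with $\alpha$ holds because $\theta$ is a module map. These are the two assertions of \cite[Lemma~2]{Wal07}.

Descent for vector bundles along surjective submersions is a by-product as well. For two trivial bundle gerbes we have $P=M$ and $K$ is trivial, so a module on $Z$ is an ordinary descent datum. Lemma~\ref{lem:maps} and the construction of $(S,\theta)$, neither of which uses (1M1), then prove that such descent data are equivalent to vector bundles over $M$.

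\begin{thebibliography}{BCMMS02}

\bibitem[BCMMS02]{BCMMS02}
P.~Bouwknegt, A.~L.~Carey, V.~Mathai, M.~K.~Murray and D.~Stevenson,
\emph{Twisted K-theory and K-theory of bundle gerbes},
Commun. Math. Phys. \textbf{228} (2002), 17--45, arXiv:hep-th/0106194.

\bibitem[Bun17]{Bun17}
S.~Bunk,
\emph{Categorical Structures on Bundle Gerbes and Higher Geometric Prequantisation},
PhD thesis, 2017, arXiv:1709.06174.

\bibitem[Mur96]{Mur96}
M.~K.~Murray,
\emph{Bundle gerbes},
J. London Math. Soc. \textbf{54} (1996), 403--416, arXiv:dg-ga/9407015.

\bibitem[MS00]{MS00}
M.~K.~Murray and D.~Stevenson,
\emph{Bundle gerbes: stable isomorphism and local theory},
J. London Math. Soc. \textbf{62} (2000), 925--937, arXiv:math/9908135.

\bibitem[NS11]{NS11}
T.~Nikolaus and C.~Schweigert,
\emph{Equivariance in higher geometry},
Adv. Math. \textbf{226} (2011), 3367--3408, arXiv:1004.4558.

\bibitem[Sta]{Stacks}
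The Stacks Project Authors,
\emph{The Stacks Project},
\url{https://stacks.math.columbia.edu}.

\bibitem[Ste00]{Ste00}
D.~Stevenson,
\emph{The Geometry of Bundle Gerbes},
PhD thesis, University of Adelaide, 2000, arXiv:math/0004117.

\bibitem[Wal07]{Wal07}
K.~Waldorf,
\emph{More morphisms between bundle gerbes},
Theory Appl. Categ. \textbf{18} (2007), 240--273, arXiv:math/0702652.
Statement numbers refer to the arXiv version.

\end{thebibliography}

\end{document}
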